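\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exa}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\B{{\rm B}}
\def\BG{{\rm B}\Gamma}
\def\til{\widetilde}

\begin{document}

\title{Every countable homotopy type is a $\BG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a connected countable CW complex $X$, we construct a group of $C^1$ diffeomorphisms of $\R$ whose groupoid of germs $\Gamma$ has classifying space $\BG$ weakly equivalent to $X$. If $X$ is finite dimensional, it is homotopy equivalent to a manifold carrying a typical codimension one foliation of class $C^1$. In particular every connected manifold, of any dimension, is a $\BG$ in codimension one; Calegari proved this for closed orientable $3$--manifolds. Along the way we prove the Kan--Thurston theorem for groups of $C^1$ diffeomorphisms of the interval. Our foliated manifolds are open, and the method does not give regularity above $C^1$.
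\end{abstract}

\maketitle

\section{Acknowledgements}

This paper starts from Calegari's answer \cite{Cal} to a question of Tsuboi \cite{Ts1}, and it borrows two constructions. The groups of section~\ref{s:decomp} come from Maunder's proof \cite{Mau} of the Kan--Thurston theorem \cite{KT}; we only change the acyclic building block. Each single step of the construction in section~\ref{s:pixton} is a blow--up in the tradition of Denjoy and Pixton \cite{Pix}. It uses Yoccoz's equivariant family of diffeomorphisms, as do Farb and Franks \cite{FF} and Jorquera \cite{Jor}, together with the slowly varying weights of Kim, Matte Bon, de la Salle and Triestino \cite{KMST}. The new ingredients are the residual properties of Maunder's groups, and a limit of infinitely many blow--ups in which no element is trivial on any interval.

\section{Typical foliations}

Let $E$ be a group of homeomorphisms of $\R$. Its \emph{groupoid of germs} $\Gamma$ has the points of $\R$ as objects, and the germs $g_x$ of elements $g\in E$ as arrows. The sets $\{g_x : x\in U\}$ with $U$ open are a basis for a topology on $\Gamma$, which is usually not Hausdorff. Strings of $n$ composable arrows form a space $N_n\Gamma$, and the \emph{classifying space} $\BG$ is the fat realization of this simplicial space. The same definitions apply to any pseudogroup. We say that $X$ \emph{is a} $\BG$ if the two spaces are weakly homotopy equivalent.

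The basic examples of such groupoids are the holonomy groupoids of foliations, restricted to a transversal which meets every leaf.

\begin{defn}
Call a foliation \emph{typical} if all its leaves have contractible holonomy covers. Equivalently, every leaf is aspherical and has a faithful holonomy representation.
\end{defn}

Haefliger \cite{Hae} showed that a manifold with a typical foliation is a $\BG$ for the holonomy groupoid $\Gamma$. Every $n$--manifold is thus a $\BG$ in codimension $n$, by the foliation into points. The question of interest is which homotopy types occur when the transversal is only a line.

\begin{exa}
A dense group of translations isomorphic to $\Z^n$ gives $T^n$, and the Reeb foliation gives $S^3$. Among orientation preserving germs, all $C^1$ germs together give a contractible space (Tsuboi \cite{Ts2}), the analytic germs give an aspherical space (Jekel \cite{Jek}), and the PL germs give the join of two copies of $K(\R,1)$ (Greenberg \cite{Gr}).
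\end{exa}

Calegari \cite{Cal} constructed a typical $C^1$ foliation of codimension one on every closed orientable $3$--manifold. Minimal examples on Seifert manifolds were found by Gusm\~ao and Meni\~no Cot\'on \cite{GM}. These arguments rely on the leaves being surfaces. We know of no earlier result which realizes all closed manifolds of some dimension greater than three, even by germs of homeomorphisms. We will show that there is no restriction on the homotopy type apart from its size.

\begin{thm}\label{t:main}
Let $X$ be a connected countable CW complex. There is a countable group of orientation preserving $C^1$ diffeomorphisms of $\R$ whose groupoid of germs $\Gamma$ has $\BG$ weakly homotopy equivalent to $X$.

If $X$ is finite dimensional, then $\Gamma$ is the holonomy groupoid of a typical, transversely oriented, codimension one $C^1$ foliation of a manifold which is homotopy equivalent to $X$.
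\end{thm}

So $\mathbb{CP}^n$, the spaces $K(\Z,n)$, hyperbolic manifolds of every dimension, and the classifying spaces of finite groups are all of the form $\BG$. The theorem is the analogue for one dimensional dynamics of the theorem of McDuff \cite{McD} that every connected homotopy type is the classifying space of a monoid.

The difficulty is that $\Gamma$ sees only germs. An element which is the identity on an interval disappears there, and this changes $\BG$. We therefore need actions of the following kind. Put $I=[0,1]$.

\begin{defn}
An action is \emph{topologically free} if no nontrivial element is the identity on a nonempty open set. An action on $I$ is \emph{tapered} if it is topologically free and every element acts by a $C^1$ diffeomorphism which fixes $0$ and $1$ and has derivative $1$ there.
\end{defn}

A group with a tapered action embeds in the group of germs of $C^1$ diffeomorphisms at $0$. By Thurston's stability theorem \cite{Th}, each nontrivial finitely generated subgroup then surjects onto $\Z$. Nevertheless the homology of the whole group can be arbitrary.

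\begin{thm}\label{t:kt}
For every connected countable CW complex $X$ there are a countable group $G$ with a tapered action and a map $\B G\to X$ which is an isomorphism on homology with all local coefficients.
\end{thm}

Both theorems are proved at the end of section~\ref{s:pixton}.

\section{Aspherical decompositions}\label{s:decomp}

In this section we write a given complex as a double mapping cylinder of aspherical complexes. We use the convention $[g,h]=ghg^{-1}h^{-1}$.

For $j\ge 0$ let $A_j$ be the free group on symbols $a_w$, where $w$ runs over binary words of length $j$. Embed $A_j$ in $A_{j+1}$ by
$$a_w=[a_{w0},a_{w1}],$$
and let $A_\infty$ be the union. The embeddings are zero on $H_1$, so $A_\infty$ is acyclic. Write $a$ for the generator of $A_0$.

For a subgroup $B$ of a group $Q$, and another group $C$, put
$$Q[B,C]=Q*_B(B\times C)=\Bigl(\mathop{\ast}_{x\in Q/B}C_x\Bigr)\rtimes Q,\qquad C_{qB}=qCq^{-1}.$$
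Then $Q$ is a retract of $Q[B,C]$, and $Q[B,C']\subset Q[B,C]$ when $C'\subset C$. If $C$ is acyclic, the K\"unneth and Mayer--Vietoris theorems show that $Q\to Q[B,C]$ is a homology isomorphism. The group $Q[B,\langle a\rangle]$ is the HNN extension of $Q$ in which $a$ centralizes $B$. We will use Britton's lemma and the normal form theorem for such extensions \cite[IV.2]{LS}.

\begin{lem}\label{l:amalgam}
Let $G$ and $P$ be subgroups of $Q$ containing $B$. Then the subgroup $\langle G,aPa^{-1}\rangle$ of $Q[B,A_j]$ is the amalgam $G*_B aPa^{-1}$.
\end{lem}

\begin{proof}
An alternating product of elements of $G\setminus B$ and $a(P\setminus B)a^{-1}$ is a reduced word in $Q[B,\langle a\rangle]$, so it is nontrivial.
\end{proof}

Let $K$ be a countable simplicial complex. Orient its edges, and choose a vertex $v_\tau$ of each simplex $\tau$. Fix $j\in\{0,1,\dots,\infty\}$. For every simplex $\tau$ of positive dimension take a copy $A^\tau$ of $A_j$, with distinguished element $a_\tau$. For a subcomplex $L$, let $\Phi_L$ be the free product of the $A^\tau$ with $\tau\subset L$. An edge path $\gamma$ spells a word $\hat\gamma$ in the elements $a_e^{\pm1}$.

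If $L$ is connected and $v$ is a vertex of $L$, let $W_{L,v}\subset\Phi_L$ be generated by
\begin{enumerate}
\item the elements $\hat\gamma$, where $\gamma$ is an edge loop in $L$ based at $v$;
\item the subgroups $\hat\gamma a_\tau\Phi_{\partial\tau}a_\tau^{-1}\hat\gamma^{-1}$, where $\tau\subset L$ has dimension at least $2$ and $\gamma$ is an edge path in $L$ from $v$ to $v_\tau$.
\end{enumerate}

\begin{defn}
The group $Q_L$ is the quotient of $\Phi_L$ by the relations
$$[A^\tau,W_{\partial\tau,v_\tau}]=1\qquad(\tau\subset L,\ \dim\tau\ge2).$$
For $L$ connected, $G_L=G_{L,v}$ is the image of $W_{L,v}$ in $Q_L$. Changing $v$ conjugates this subgroup. We write $Q_L^{(j)}$ when $j$ has to be recorded.
\end{defn}

If $L\subset L'$, killing the $A^\tau$ with $\tau\not\subset L$ respects the relations. So \emph{$Q_L$ is a retract of $Q_{L'}$}, and in particular a subgroup. Suppose that $L$ is connected and that $L'$ is obtained by attaching a single simplex $\tau$ of dimension at least $2$. With $v=v_\tau$ and $B=G_{\partial\tau}$, the definitions give
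\begin{equation}\label{e:step}
Q_{L'}=Q_L[B,A^\tau],\qquad G_{L'}=\langle G_L,\ a_\tau Q_{\partial\tau}a_\tau^{-1}\rangle,\qquad B\subset G_L\cap Q_{\partial\tau}.
\end{equation}

For the rest of this section $j=\infty$. If $L$ is a graph, $Q_L$ is a free product of acyclic groups. By \eqref{e:step}, the group $Q_L$ is then acyclic for every finite connected $L$.

\begin{lem}[Maunder]\label{l:maunder}
There is a complex $T(K)$ with subcomplexes $T(L)$, indexed by the subcomplexes of $K$ compatibly with unions and intersections, such that
\begin{enumerate}
\item $T(L)=L$ if $\dim L\le1$;
\item $T(L)$ is a $K(G_L,1)$ if $L$ is connected;
\item $T(\tau)$ is a $K(Q_{\partial\tau},1)$, and so is acyclic, if $\tau$ is a simplex of dimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a connected graph, $\gamma\mapsto\hat\gamma$ identifies $\pi_1(L,v)$ with $G_L$. Continue by induction on dimension. Let $T(\tau)$ be the mapping cylinder of a cellular map $T(\partial\tau)\to K(Q_{\partial\tau},1)$ which induces the inclusion $G_{\partial\tau}\subset Q_{\partial\tau}$. Map $\pi_1(T(\tau),v_\tau)=Q_{\partial\tau}$ to $Q_K$ by $p\mapsto a_\tau pa_\tau^{-1}$. This extends the map already defined on $\pi_1(T(\partial\tau),v_\tau)$, because $a_\tau$ centralizes $G_{\partial\tau}$.

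In the situation of \eqref{e:step}, the space $T(L')$ is the union of the aspherical complexes $T(L)$ and $T(\tau)$ along the aspherical complex $T(\partial\tau)$, which is $\pi_1$--injective in both. So $T(L')$ is aspherical, with fundamental group $G_L*_BQ_{\partial\tau}$. By lemma~\ref{l:amalgam} this group maps isomorphically to $G_{L'}$. Infinite subcomplexes are handled by passing to the union.
\end{proof}

\begin{thm}\label{t:decomp}
Let $K$ be a connected countable simplicial complex, and put $G=G_K$. There are surjective homomorphisms
$$F\xleftarrow{\ p\ }E\xrightarrow{\ q\ }G$$
with the following properties.
\begin{enumerate}
\item $K$ is homotopy equivalent to the double mapping cylinder of $\B F\leftarrow \B E\to \B G$.
\item Some map $\B G\to K$ is a homology isomorphism for all local coefficients.
\item Each of $F,E,G$ embeds in $Q_L$ for some connected countable complex $L$.
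\item If $K$ is finite dimensional, each of $F,E,G$ has a countable finite dimensional classifying space.
\end{enumerate}
\end{thm}

\begin{proof}
Form $Z(L)$ from $T(L)$ by attaching a cone on $T(\tau)$ for each $\tau\subset L$ of dimension at least $2$. For such a simplex, $Z(\tau)$ is obtained from the cone on $T(\tau)$ by attaching cones on the $T(\sigma)$, for the proper faces $\sigma$ of dimension at least $2$. So $Z(\tau)$ is homotopy equivalent to a wedge of suspensions of acyclic complexes, and is contractible. Construct a map $Z(K)\to K$ carrying each $Z(\tau)$ into $\tau$, by induction on dimension. The gluing lemma, applied skeleton by skeleton, shows that it is a homotopy equivalence. Any local system on $Z(K)$ is trivial on each cone, and the bases of the cones are acyclic. This proves (2).

Let $P$ be the free product of the groups $\pi_1T(\tau)=Q_{\partial\tau}$ with $\dim\tau\ge2$. Joining each $T(\tau)$ to the basepoint gives a homomorphism $P\to G$, and the mapping cone of $\B P\to\B G$ is homotopy equivalent to $Z(K)$. Let $F$ be a free group of countable rank with a surjection to $G$. Put $E=P*F$, let $q$ be given by the two maps to $G$, and let $p$ kill $P$. Since $\B E=\B P\vee\B F$, the double mapping cylinder in (1) is again the mapping cone of $\B P\to\B G$.

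The construction $L\mapsto Q_L$ turns disjoint unions into free products. So $E$ embeds in $Q_L$ for any $L$ which contains the disjoint union of the spheres $\partial\tau$ and infinitely many edges. This gives (3).

Finally, $A_\infty$ has a countable $2$--dimensional classifying space. By \eqref{e:step}, attaching all the simplices of one dimension to $L$ raises the geometric dimension of $Q_L$ by at most $2$. So $Q_L$ and its subgroups have countable classifying spaces of dimension at most $2\dim L$. If $K$ is finite dimensional, the complexes $L$ in (3) can be taken to be so too, and (4) follows.
\end{proof}

\section{Foliations of double mapping cylinders}

Let $F\xleftarrow{p}E\xrightarrow{q}G$ be surjections of countable groups, and suppose that each of the three groups has a tapered action. Let $E$ act on $\R$ as follows.
\begin{itemize}
\item On $[0,1]$ it acts by its own tapered action.
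\item On $[1,\infty)$ it acts through $q$ and the tapered action of $G$, transported by a diffeomorphism $[0,1)\to[1,\infty)$.
\item On $(-\infty,0]$ it acts in the same way through $p$.
\end{itemize}
All one--sided derivatives at $0$ and $1$ are equal to $1$, so this is a faithful action by $C^1$ diffeomorphisms. Let $\Gamma$ be its groupoid of germs. Topological freeness tells us exactly when two elements have the same germ:
\begin{equation}\label{e:germs}
g_x=h_x\iff
\begin{cases}
p(g)=p(h)&\text{if }x<0,\\
g=h&\text{if }0\le x\le1,\\
q(g)=q(h)&\text{if }x>1.
\end{cases}
\end{equation}

\begin{lem}\label{l:BG}
$\BG$ is weakly equivalent to the double mapping cylinder of $\B F\leftarrow\B E\to\B G$.
\end{lem}

\begin{proof}
Let $\Gamma_-,\Gamma_0,\Gamma_+$ be the restrictions of $\Gamma$ to the invariant open sets $(-\infty,1)$, $(0,1)$ and $(0,\infty)$. The space $N_n\Gamma$ is the union of the open sets $N_n\Gamma_\pm$, which meet in $N_n\Gamma_0$. It is therefore weakly equivalent to their double mapping cylinder, naturally in $n$. This fact needs no separation axiom.

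By \eqref{e:germs} there are continuous functors
$$\Gamma_-\to F,\qquad\Gamma_0\to E,\qquad\Gamma_+\to G$$
taking $g_x$ to $p(g)$, $g$ and $q(g)$ respectively. They are compatible with $p$ and $q$. Consider the preimage of a point of $G^n$ in $N_n\Gamma_+$. It consists of one open copy of $(0,\infty)$ for each lift of the point to $E^n$, all glued together along $(1,\infty)$. A finite union of these copies is weakly contractible, by induction, and a compact set lies in a finite union. So the preimage is weakly contractible, and $N_n\Gamma_+\to G^n$ is a weak equivalence. The same holds for $\Gamma_-$, while $N_n\Gamma_0=E^n\times(0,1)$.

Fat realization commutes with double mapping cylinders and preserves levelwise weak equivalences \cite{ERW}. The lemma follows.
\end{proof}

\begin{lem}\label{l:foliation}
Suppose that $F,E,G$ have countable finite dimensional classifying spaces. Then the double mapping cylinder is homotopy equivalent to a manifold $W$ with a typical, transversely oriented, codimension one $C^1$ foliation whose holonomy groupoid is $\Gamma$.
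\end{lem}

\begin{proof}
Choose locally finite, finite dimensional polyhedra as classifying spaces. After multiplying $\B F$ and $\B G$ by $[0,\infty)$, we can represent $p$ and $q$ by proper simplicial maps. The double mapping cylinder is then a locally finite, finite dimensional polyhedron, so it is a subcomplex of a triangulation of some $\R^m$. Take the open star neighborhoods of its two halves in the barycentric subdivision. These are aspherical open sets $Y_-,Y_+\subset\R^m$ with aspherical intersection $Y_0$, and the inclusions $Y_0\subset Y_-$ and $Y_0\subset Y_+$ induce $p$ and $q$.

Form the foliated bundles
$$W_-=\bigl(\til Y_-\times(-\infty,0)\bigr)/F,\qquad W_0=\bigl(\til Y_0\times\R\bigr)/E,\qquad W_+=\bigl(\til Y_+\times(1,\infty)\bigr)/G.$$
The restriction of $W_+$ to $Y_0$ is the open subset of $W_0$ where the fiber coordinate exceeds $1$, and similarly for $W_-$. Glue the three bundles along these open sets to obtain $W$. There is a continuous projection $W\to\R^m$, and two points with the same image lie in a common piece. So $W$ is Hausdorff. It is a $C^1$ manifold with a transversely oriented codimension one foliation.

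The pieces $W_-$ and $W_+$ are disjoint, and each meets $W_0$ in a bundle over $Y_0$ with contractible fibers. Hence $W$ has the required homotopy type. A fiber of $W_0$ meets every leaf, and the holonomy groupoid on it is $\Gamma$. The leaf through the point $x$ of this fiber is $\til Y_-/F_x$, $\til Y_0/E_x$ or $\til Y_+/G_x$ in the three cases of \eqref{e:germs}, where the subscript denotes a stabilizer. By \eqref{e:germs}, this stabilizer injects into the germs at $x$. So the holonomy cover is $\til Y_-$, $\til Y_0$ or $\til Y_+$, and is contractible.
\end{proof}

It remains to find tapered actions of the groups $Q_L$.

\section{Finding unipotent representations}\label{s:unip}

The group $Q_L^{(\infty)}$ is perfect, so it has no nontrivial nilpotent quotient. We will see that it has many \emph{locally} nilpotent quotients. We first treat finite $j$ and then pass to the limit.

Let $U_n$ be the group of upper unitriangular $n\times n$ matrices over $\Q$. It is torsion--free and nilpotent. A finite dimensional representation over $\Q$ is \emph{unipotent} if it takes values in $U_n$ in some basis. Sums and tensor products of unipotent representations are unipotent.

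\begin{defn}
A subgroup $H$ of $Q$ is \emph{closed} if for each $g\in Q\setminus H$ there are two homomorphisms from $Q$ to some $U_n$ which agree on $H$ and differ at $g$. The group $Q$ is \emph{residually unipotent} if its trivial subgroup is closed.
\end{defn}

We will use three elementary facts.
\begin{enumerate}
\item[(C1)] Conjugates of closed subgroups are closed.
\item[(C2)] The equalizer of two homomorphisms to a residually unipotent group is closed.
\item[(C3)] If $Q$ is residually unipotent and $R$ is a retract of $Q$, every closed subgroup of $R$ is closed in $Q$. In particular $R$ is closed.
\end{enumerate}
For (C3), elements outside $R$ are dealt with by applying (C2) to the identity and the retraction. Elements of $R$ are dealt with by composing with the retraction.

\begin{lem}\label{l:centralizer}
Let $Q$ be residually unipotent, let $B$ be a closed subgroup, and let $C$ be free of finite rank. Then $Q[B,C]$ is residually unipotent.
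\end{lem}

\begin{proof}
Let $c_1,\dots,c_r$ be a basis of $C$. The kernel of $Q[B,C]\to Q$ is free on the conjugates $c_{i,x}$ with $x\in Q/B$. It suffices to detect a nontrivial element $w$ of this kernel. Let $x_1,\dots,x_m$ be the distinct cosets which occur in $w$.

Given $g\notin B$, choose $f,f'\colon Q\to U_n$ which agree on $B$ and differ at $g$. The action $y\mapsto f(q)\,y\,f'(q)^{-1}$ on $n\times n$ matrices is unipotent, and the identity matrix is fixed by $B$ and moved by $g$. Taking a direct sum, we obtain a unipotent representation $V_0$ with a $B$--fixed vector $u_0$ for which the vectors $x_ku_0$ are distinct. Put
$$V=(\Q\oplus V_0)^{\otimes(m-1)},\qquad u=(1,u_0)^{\otimes(m-1)}.$$
The $m$ vectors $(1,x_ku_0)$ are pairwise non--proportional, so their tensor powers $x_ku$ are linearly independent.

Let $\mathcal T_d$ be the tensor algebra on $V\otimes\Q^r$, truncated above degree $d$. Let $Q$ act on it by algebra automorphisms, and let $c_{i,x}$ act by left multiplication by $1+xu\otimes e_i$, where $e_i$ is the standard basis of $\Q^r$. This defines a representation of the semidirect product $Q[B,C]$. It is unipotent, since the $c_{i,x}$ act trivially on the graded pieces of the degree filtration and $Q$ acts on them unipotently. The vectors $x_ku\otimes e_i$ are independent, so $w$ acts as multiplication by its truncated Magnus expansion. By Magnus's theorem this is not $1$ when $d$ is large.
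\end{proof}

The next lemma lets us make an element a commutator without disturbing anything that commutes with it.

\begin{lem}\label{l:poly}
Given $n$ and a finite set $S$, there are an embedding $U_n\subset U_{n'}$ and elements $t_s$ and $x^{z_s}$ of $U_{n'}$, for $s\in S$ and $x\in U_n$, such that for all $x,y\in U_n$:
\begin{enumerate}
\item $x=[t_s,x^{z_s}]$ and $y\,x^{z_s}y^{-1}=(yxy^{-1})^{z_s}$;
\item $t_s$ commutes with $U_n$, with every $t_r$, and with $x^{z_r}$ for $r\ne s$;
\item if $x$ commutes with $y$, then $x^{z_s}$ commutes with $y$ and with every $y^{z_r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider column vectors of height $n$ whose $i$th entry is a rational polynomial of degree at most $n-i$ in variables $z_s$, $s\in S$. They form a finite dimensional space, on which $U_n$ acts faithfully. Let $t_s$ act by the substitution $z_s\mapsto z_s+1$. Let $x^{z_s}$ be multiplication by the matrix $\exp(z_s\log x)$, whose $(i,k)$ entry has degree at most $k-i$. All these operators preserve the space. Filter the vectors first by the position of the last nonzero entry and then by the degree of that entry. The operators act trivially on the successive quotients, so they lie in a common $U_{n'}$.

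Now $t_sx^{z_s}t_s^{-1}=\exp((z_s+1)\log x)$, which gives the first identity. The other assertions are immediate, since commuting unipotent matrices have commuting logarithms.
\end{proof}

\begin{lem}\label{l:transfer}
Let $Q$ be residually unipotent, let $B$ be closed, and let $j<\infty$. Every closed subgroup $H$ of $Q[B,\langle a\rangle]$ is closed in $Q[B,A_j]$.
\end{lem}

\begin{proof}
The element $a$ is not a proper power in $A_j$. Indeed, for $j\ge1$ it is the commutator of nontrivial elements of two complementary free factors. So its centralizer in $A_j$ is $\langle a\rangle$. Consider the automorphism of $Q[B,A_j]$ which is the identity on $Q$ and conjugation by $a$ on $A_j$. It preserves each free factor of the kernel of the map to $Q$, so its fixed subgroup is $Q[B,\langle a\rangle]$. By lemma~\ref{l:centralizer} and (C2), this subgroup is closed.

It remains to separate $H$ from the other elements of $Q[B,\langle a\rangle]$. Apply lemma~\ref{l:poly} with $S$ a single point. Any homomorphism $f\colon Q[B,A_i]\to U_n$ extends to a homomorphism $Q[B,A_{i+1}]\to U_{n'}$, by
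$$a_{w0}\mapsto t,\qquad a_{w1}\mapsto f(a_w)^z,$$
since these elements commute with $f(B)$. The embedding $U_n\subset U_{n'}$ does not depend on $f$. After $j$ such steps, a separating pair of homomorphisms on $Q[B,\langle a\rangle]$ has been extended to a separating pair on $Q[B,A_j]$.
\end{proof}

The key point is that the amalgams of lemma~\ref{l:amalgam} are again closed. This allows the construction to be iterated.

\begin{lem}\label{l:closed}
Let $Q$ be residually unipotent, and let $B,G,P$ be closed subgroups with $B\subset G\cap P$. Then $G'=\langle G,aPa^{-1}\rangle$ is closed in $Q[B,A_j]$ for every $j<\infty$.
\end{lem}

\begin{proof}
By lemma~\ref{l:transfer} we may work in $Q[B,\langle a\rangle]$. Adjoin to $Q$ a letter $s$ centralizing $G$ and a letter $u$ centralizing $P$, to obtain
$$R=Q[G,\langle s\rangle][P,\langle u\rangle].$$
Three applications of lemma~\ref{l:centralizer}, together with (C3), show that $R[B,\langle a\rangle]$ is residually unipotent. Since $s$, $u$ and $a$ all centralize $B$, there is a homomorphism
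$$\theta\colon Q[B,\langle a\rangle]\to R[B,\langle a\rangle],\qquad\theta(q)=sqs^{-1},\quad\theta(a)=aus^{-1}.$$
It agrees with the inclusion on $G$ and on $aPa^{-1}$. By (C2) it is enough to show that $\theta(w)=w$ implies $w\in G'$.

Write $w=q_0a^{e_1}q_1\cdots a^{e_k}q_k$ as a reduced word, with $e_i=\pm1$. Then
$$\theta(w)=r_0a^{e_1}r_1\cdots a^{e_k}r_k,\qquad r_i=\alpha_iq_i\beta_i^{-1}.$$
Here $\alpha_i=u$ if $q_i$ is immediately preceded by $a$, and $\alpha_i=s$ otherwise. Likewise $\beta_i=u$ if $q_i$ is immediately followed by $a^{-1}$, and $\beta_i=s$ otherwise.

Between $a$ and $a^{-1}$ we have $r_i=uq_iu^{-1}$, and between $a^{-1}$ and $a$ we have $r_i=sq_is^{-1}$. In both cases $q_i\notin B$, so $r_i\notin B$. Thus the word for $\theta(w)$ is reduced over $R$. If $\theta(w)=w$, the normal form theorem gives $r_i\in Bq_iB\subset Q$ for every $i$.

The exponent sum of $s$ in $r_i$ must then vanish, so $\alpha_i=\beta_i$. By Britton's lemma, $q_i\in G$ if this letter is $s$, and $q_i\in P$ if it is $u$. Now $\alpha_0=s$, so $q_0\in G$, and either $k=0$ or $e_1=1$. In the second case $\alpha_1=u$, so $q_1\in P$, $k\ge2$ and $e_2=-1$. Then $\alpha_2=s$, and the argument repeats. Hence
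$$w=q_0\,(aq_1a^{-1})\,q_2\cdots q_k\in G'.\qedhere$$
\end{proof}

\begin{lem}\label{l:finite}
If $j<\infty$ and $L$ is finite and connected, then $Q_L^{(j)}$ is residually unipotent and $G_L$ is closed in it.
\end{lem}

\begin{proof}
Suppose first that $L$ is a graph. Then $Q_L$ is free, so it is residually unipotent by lemma~\ref{l:centralizer} with $Q=1$. The subgroup $G_L=\pi_1(L,v)$ is a free factor of the free group on the $a_e$, so it is closed there by (C3). Enlarge the factors $\langle a_e\rangle$ to $A^e$ one at a time. By lemma~\ref{l:transfer} with $B=1$, the subgroup $G_L$ remains closed.

Now induct on the number of simplices of dimension at least $2$, using \eqref{e:step}. By induction and (C1), the group $Q_L$ is residually unipotent, $G_L$ is closed in $Q_L$, and $B=G_{\partial\tau}$ is closed in $Q_{\partial\tau}$. Since $Q_{\partial\tau}$ is a retract of $Q_L$, both $Q_{\partial\tau}$ and $B$ are closed in $Q_L$. Lemmas~\ref{l:centralizer} and~\ref{l:closed} give the result for $L'$.
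\end{proof}

\begin{thm}\label{t:residual}
Let $K$ be a connected countable simplicial complex. Every nontrivial element of $Q_K^{(\infty)}$ survives in a torsion--free locally nilpotent quotient.
\end{thm}

\begin{proof}
The element lies in $Q_L^{(\infty)}$ for some finite connected $L$, and this subgroup is a retract. The presentations show that $Q_L^{(\infty)}$ is the direct limit of the $Q_L^{(j)}$. So the element comes from a nontrivial element of some $Q_L^{(j)}$. By lemma~\ref{l:finite}, that element survives under a homomorphism $f\colon Q_L^{(j)}\to U_n$.

We claim that $f$ extends to a homomorphism $Q_L^{(j+1)}\to U_{n'}\supset U_n$. Use lemma~\ref{l:poly}, with $S$ the set of simplices of $L$ of positive dimension. Write $a_{\tau,w}$ for the generators of $A^\tau$, and for $|w|=j$ define
$$a_{\tau,w0}\mapsto t_\tau,\qquad a_{\tau,w1}\mapsto f(a_{\tau,w})^{z_\tau}.$$
This extends $f$ on the free product $\Phi_L$, and we must check the relations belonging to each simplex $\tau$.

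At level $j+1$, the group $W_{\partial\tau,v_\tau}$ is generated by elements of the forms
$$\hat\gamma,\qquad c\,a_{\sigma,w0}\,c^{-1},\qquad c\,a_{\sigma,w1}\,c^{-1}.$$
Here $\sigma$ is a proper face of $\tau$, and $c$ is a word in the level $0$ generators. Moreover, both $\hat\gamma$ and $c\,a_{\sigma,w}\,c^{-1}$ belong to the group $W_{\partial\tau,v_\tau}$ of level $j$. The images of the three kinds of generators are
$$f(\hat\gamma),\qquad t_\sigma,\qquad f(c\,a_{\sigma,w}\,c^{-1})^{z_\sigma}.$$
By the relations of level $j$, the matrices $f(\hat\gamma)$ and $f(c\,a_{\sigma,w}\,c^{-1})$ commute with every $f(a_{\tau,w'})$. Since $\sigma\ne\tau$, parts (2) and (3) of lemma~\ref{l:poly} show that all three images commute with $t_\tau$ and with every $f(a_{\tau,w'})^{z_\tau}$. This proves the claim.

Repeating the extension gives a homomorphism from $Q_L^{(\infty)}$ to an increasing union of unitriangular groups. This union is torsion--free and locally nilpotent, and our element survives in it.
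\end{proof}

\section{Pixton actions}\label{s:pixton}

Farb and Franks \cite{FF} showed that finitely generated, residually torsion--free nilpotent groups act faithfully on $I$ by $C^1$ diffeomorphisms. They give each nilpotent quotient its own subinterval, so their actions are far from topologically free. We will nest the quotients inside one another instead.

The following is a special case of a result in \cite[Section 2]{KMST}. We include a proof. For a countable set $\Omega$, the notation $\omega\to\infty$ means that $\omega$ leaves every finite subset.

\begin{lem}\label{l:weights}
Let a countable group $G$ act on a countable set $\Omega$ through a locally nilpotent quotient. Let $S\subset G$ be finite and let $\epsilon>0$. There is a summable function $m\colon\Omega\to(0,\infty)$ such that $|\log(m(g\omega)/m(\omega))|$ is at most $\epsilon$ for all $g\in S$ and $\omega\in\Omega$, and tends to $0$ as $\omega\to\infty$ for each $g\in G$.
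\end{lem}

\begin{proof}
Exhaust $G$ by finite symmetric sets $S\subset S_1\subset S_2\subset\cdots$. Let $d_k$ be the Schreier distance on $\Omega$ defined by $S_k$, taken to be infinite between different orbits. Finitely generated nilpotent groups have polynomial growth, so $d_k$--balls grow at most polynomially, uniformly in their centers.

Start with any positive summable $m_0$. Given $m_{k-1}$, choose a positive summable $u_k$ with $u_k/m_{k-1}\to\infty$. Let $m_k$ be the multiple of
$$\omega\mapsto\sum_{\omega'}e^{-\epsilon d_k(\omega,\omega')/k}\,u_k(\omega')$$
whose sum is $2^{-k}$. This function is summable by the growth bound. It changes by a factor of at most $e^{\epsilon/k}$ under elements of $S_k$, and $m_k/m_{k-1}\to\infty$.

Put $m=\sum_{k\ge1}m_k$. The bound for $S$ holds term by term. For each $k$, the tail $\sum_{i\ge k}m_i$ is asymptotic to $m$ as $\omega\to\infty$, and it changes by a factor of at most $e^{\epsilon/k}$ under $S_k$. This gives the limit.
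\end{proof}

\begin{thm}\label{t:tapered}
Let $G$ be a countable group in which every nontrivial element survives in some torsion--free locally nilpotent quotient. Then $G$ has a tapered action.
\end{thm}

\begin{proof}
Choose torsion--free locally nilpotent quotients $N_1,N_2,\dots$ of $G$ so that each nontrivial element survives in infinitely many of them. Such groups are orderable; fix a left invariant order on each $N_k$.

For $0<\ell\le1$ define Yoccoz's diffeomorphism $\phi_\ell\colon\R\to(0,\ell)$ by
$$\phi_\ell(x)=\frac\ell2+\frac\ell\pi\arctan(\ell x),\qquad\phi_\ell'(x)=\frac1{\pi(\ell^{-2}+x^2)}.$$
We have $\phi_\ell'\le1/\pi$ and $|(\log\phi_\ell')'|\le1$, and both functions tend to $0$ at $\pm\infty$. Moreover,
\begin{equation}\label{e:yoccoz}
(\phi_{\ell'}\phi_\ell^{-1})'(\phi_\ell(x))=\frac{\ell^{-2}+x^2}{\ell'^{-2}+x^2}.
\end{equation}
This derivative lies between $1$ and $(\ell'/\ell)^2$, and it tends to $1$ at both ends of $(0,\ell)$.

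We construct inductively the following data:
\begin{itemize}
\item a countable $G$--set $\Omega_k$, on which $G$ acts through a locally nilpotent quotient;
\item an action $\rho_k$ of $G$ on $I$ by $C^1$ diffeomorphisms, with derivative $1$ at the endpoints;
\item smooth charts $c_\omega\colon\R\to I_\omega$, for $\omega\in\Omega_k$, onto disjoint open intervals with dense union in $I$.
\end{itemize}
They will satisfy:
\begin{enumerate}
\item[(a)] $\rho_k(g)\,c_\omega=c_{g\omega}$;
\item[(b)] $0<c_\omega'\le1$ and $|(\log c_\omega')'|\le2$, and $(\log c_\omega')'$ tends to $0$ at $\pm\infty$.
\end{enumerate}
To begin, let $\Omega_0$ be a point, let $\rho_0$ be trivial, and use the chart $\phi_1$.

\smallskip
\emph{The model in a chart.} Suppose that stage $k$ is complete. Fix a finite set $S\subset G$ and $0<\epsilon\le1$, and write $N=N_{k+1}$. Apply lemma~\ref{l:weights} to $\Omega_k\times N$, and scale the resulting function $m$ so that its sum is at most $\epsilon$. Put
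$$M(\omega)=\sum_{n\in N}m(\omega,n),\qquad\eta_g(\omega)=\sup_{n\in N}\Bigl|\log\frac{m(g\omega,gn)}{m(\omega,n)}\Bigr|.$$
Both quantities are finite and tend to $0$ as $\omega\to\infty$. Both are at most $\epsilon$ when $g\in S$.

Let $\Lambda$ be the ordered set
$$\{\dots,-2,-1\}\ <\ N\ <\ \{1,2,\dots\},$$
on which $G$ acts by fixing the integers and translating $N$. Put $\Omega_{k+1}=\Omega_k\times\Lambda$, and extend $m$ by the value $\epsilon$ when the second coordinate is an integer. For each $\omega$, place open intervals $J_{\omega,\lambda}$ of length $m(\omega,\lambda)$ along $\R$ in the order of $\Lambda$. Those with $\lambda\in N$ fill a subset of full measure in $[0,M(\omega)]$, and the others tile the two remaining rays. Let $e_{\omega,\lambda}\colon\R\to J_{\omega,\lambda}$ be a translate of $\phi_{m(\omega,\lambda)}$.

There is a unique increasing homeomorphism $f_{g,\omega}$ of $\R$ such that
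$$f_{g,\omega}\,e_{\omega,\lambda}=e_{g\omega,g\lambda}\qquad\text{for all }\lambda\in\Lambda.$$
By uniqueness, $f_{gh,\omega}=f_{g,h\omega}f_{h,\omega}$. On each of the two rays, $f_{g,\omega}$ is a translation. Extend its derivative by the value $1$ outside the intervals $J_{\omega,\lambda}$. The extension is continuous, by \eqref{e:yoccoz} and because $m(g\omega,gn)/m(\omega,n)\to1$ as $n\to\infty$. The intervals and their images have full measure, so $f_{g,\omega}$ is an integral of this function. Thus $f_{g,\omega}$ is a $C^1$ diffeomorphism, and
\begin{equation}\label{e:small}
|\log f_{g,\omega}'|\le2\eta_g(\omega),\qquad|f_{g,\omega}(x)-x|\le\max\{M(\omega),M(g\omega)\}.
\end{equation}

\smallskip
\emph{The perturbation.} Let $h_g$ be equal to $c_\omega f_{g,\omega}c_\omega^{-1}$ on each $I_\omega$, and to the identity elsewhere. Then
$$\log h_g'(c_\omega(x))=\log f_{g,\omega}'(x)+\log c_\omega'(f_{g,\omega}(x))-\log c_\omega'(x).$$
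By (b) and \eqref{e:small}, this tends to $0$ as $x\to\pm\infty$, and its absolute value is at most
$$2\eta_g(\omega)+2\max\{M(\omega),M(g\omega)\}.$$
This bound tends to $0$ as $\omega\to\infty$. Therefore $h_g$ is the $C^1$ limit of its truncations to finitely many of the $I_\omega$. It is a $C^1$ diffeomorphism of $I$, with derivative $1$ outside the $I_\omega$. For $g\in S$ we have $|\log h_g'|\le4\epsilon$.

Define $\rho_{k+1}(g)=\rho_k(g)h_g$. Then $\rho_{k+1}(g)\,c_\omega=c_{g\omega}f_{g,\omega}$. The cocycle identity and the density of the $I_\omega$ show that $\rho_{k+1}$ is an action. The new charts $c_{\omega,\lambda}=c_\omega e_{\omega,\lambda}$ satisfy (a). They also satisfy (b), because
$$\bigl(\log(c\circ e)'\bigr)'=\bigl((\log c')'\circ e\bigr)\,e'+(\log e')'$$
is bounded by $2/\pi+1<2$ and tends to $0$ at $\pm\infty$. Their images $I_{\omega,\lambda}$ have dense union, and each has length at most $\epsilon$.

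\smallskip
\emph{The limit.} Exhaust $G$ by an increasing sequence of finite sets $S_k$. At stage $k$ take $S=S_k$, and take $\epsilon\le2^{-k}$ so small that
$$\sup_I\,\bigl|\log\rho_{k+1}(g)'-\log\rho_k(g)'\bigr|\le2^{-k}\qquad\text{for }g\in S_k.$$
This is possible because each $\log\rho_k(g)'$ is uniformly continuous. The $\rho_k$ converge to an action $\rho$ by $C^1$ diffeomorphisms, with derivative $1$ at the endpoints. The perturbations after stage $k$ are supported in the intervals of stage $k$. Hence $\rho(g)I_\omega=I_{g\omega}$ for every $k$ and every $\omega\in\Omega_k$.

Let $g\ne1$, and let $J\subset I$ be an open interval. For all large $k$, the interval $J$ contains some $I_\omega$ with $\omega\in\Omega_k$. Choose such a $k$ for which $g$ survives in $N_{k+1}$. For any $n\in N_{k+1}$, the element $\rho(g)$ carries $I_{\omega,n}\subset J$ to the disjoint interval $I_{g\omega,gn}$. So $\rho$ is topologically free.
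\end{proof}

\begin{proof}[Proof of theorems~\ref{t:main} and~\ref{t:kt}]
Replace $X$ by a homotopy equivalent countable simplicial complex $K$, finite dimensional if $X$ is. Let $F\leftarrow E\to G$ be the groups of theorem~\ref{t:decomp}. Each embeds in some $Q_L^{(\infty)}$, so by theorems~\ref{t:residual} and~\ref{t:tapered} each has a tapered action. Theorem~\ref{t:kt} is now part (2) of theorem~\ref{t:decomp}. Theorem~\ref{t:main} follows from parts (1) and (4), together with lemmas~\ref{l:BG} and~\ref{l:foliation}.
\end{proof}

The regularity in theorem~\ref{t:tapered} cannot be raised to $C^{1+\alpha}$ for any $\alpha>0$. Kim, Koberda and Rivas \cite{KKR} proved that a faithful $C^{1+\alpha}$ action on $I$ of a product of two nonabelian free groups always has nontrivial elements with disjoint supports. Such a product satisfies the hypothesis of theorem~\ref{t:tapered}. It is also contained in $G_K$ as soon as $\dim K\ge4$, so the actions constructed here cannot be smoothed in general. This is an obstruction to the method only, and we do not know whether every countable homotopy type is a $\BG$ for a $C^\infty$ groupoid on the line.

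One might also ask for the foliation to live on a given closed manifold of Euler characteristic zero, as it does in dimension three in \cite{Cal}. The manifolds of lemma~\ref{l:foliation} are open, and our groups are not finitely generated. Our argument does not settle that question in higher dimensions. Theorem~\ref{t:main} does show that the homotopy type of such a manifold is never ruled out as a $\BG$.

\end{document}
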